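\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mm}{\MM_{\sigma_-}(v)}
\newcommand{\Mp}{\MM_{\sigma_+}(v)}
\newcommand{\Mz}{\MM_{\sigma_0}(v)}
\newcommand{\Mt}{\widetilde{\MM}}
\newcommand{\Ms}{\MM^{\mathrm{st}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
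\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[A short proof of the failure of the wall-crossing/MMP correspondence]
{Rezaee's wall-crossing: a short proof of the failure of the wall-crossing/MMP correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rezaee found a Bridgeland wall for canonical genus four curves in $\PP^3$ which gives a small contraction on one side and a divisorial contraction on the other, and which creates a component that is not $\QQ$-factorial. We give a short proof of this theorem, including the construction of the wall. Every object that is stable before the wall has a two-term resolution by the line bundles $\OO(-5),\dots,\OO(-2)$. The resulting vanishing of $\Ext^2$-groups, together with one elementary modification, determines the exceptional divisor. No degenerations of curves are needed.
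\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For many surfaces, varying a Bridgeland stability condition runs the Minimal Model Program of a moduli space of sheaves. Rezaee showed that on $\PP^3$ a single wall can turn a smooth moduli space into one whose main component is not $\QQ$-factorial \cite[Theorem 1.1]{R1}. The purpose of this paper is to give a simpler proof of that result.

\begin{thm}[See Theorem \ref{final}]\label{main}
Let $v=(1,0,-6,15)$. There are Bridgeland stability conditions $\sigma_-,\sigma_+$ on $\PP^3$, separated by a wall $\WW$ through a stability condition $\sigma_0$, such that:
\begin{itemize}
\item $\Mm$ is a smooth irreducible projective variety;
\item $\Mp=\Mt\cup\MM'$ has two irreducible components, of which $\Mt$ is birational to $\Mm$ and $\MM'$ is new;
\item in the diagram
\[
\begin{tikzcd}[column sep=small]
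\Mm\arrow[dr,"\phi"']&&\Mt\arrow[dl,"\psi"]\\ &\Mz
\end{tikzcd}
\]
$\phi$ is a small contraction, $\psi$ is a divisorial contraction, and both have relative Picard rank one. Moreover, $\Mt$ is not $\QQ$-factorial.
\end{itemize}
\end{thm}

The class $v$ is $\ch(\II_C)$ for a complete intersection $C$ of a quadric and a cubic. The wall is the one studied in \cite{R1}. Its stable factors are
\begin{equation}\label{AB}
A=\II_L(-1),\qquad B=\iota_{P*}\bigl(\II_{Z_2/P}^{\vee}\bigr)(-5),
\end{equation}
where $L$ is a line, $\iota_P\colon P\hookrightarrow\PP^3$ is a plane, $Z_2\subset P$ has length two, and the derived dual is taken on $P$. Crossing $\WW$ replaces the extensions $E_e$ by the extensions $F_f$, where
\[
B\to E_e\to A,\quad 0\ne e\in\Ext^1(A,B),\qquad\qquad A\to F_f\to B,\quad 0\ne f\in\Ext^1(B,A).
\]
The objects $F_f$ make up $\MM'$.

\subsection{Wall-crossing and birational geometry}
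The correspondence between walls and birational models was established for K3 surfaces in \cite{BM}, and for $\PP^2$ in \cite{ABCH,LZ}. On $\PP^3$, walls can create new components. This was worked out for twisted cubics in \cite{Sch,Xia}, for elliptic quartics in \cite{GHS}, and for canonical genus four curves in \cite{R1,R2}.

The main difficulty in Theorem \ref{main} is to decide which $F_f$ lie on the old component. The answer is the following statement, which recovers the description in \cite[Theorem 1.2]{R1}.

\begin{thm}[See Theorem \ref{intersection}]\label{mainint}
The object $F_f$ lies in $\Mt$ if and only if $e\circ f=0$ in $\Ext^2(B,B)$ for some non-zero $e\in\Ext^1(A,B)$. These objects form an irreducible divisor in $\Mt$, whose image under $\psi$ has dimension $10$. Inside $\PP\Ext^1(B,A)=\PP^{17}$ the fibre is a linear $\PP^{13}$, except over a $7$-dimensional locus, where it is the $14$-dimensional cone with vertex $\PP^9$ over the variety $\PP^1\times\PP^3$ of $2\times4$ matrices of rank one.
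\end{thm}

In \cite{R1} this is proved by computing Ext-groups and Yoneda products according to the position of $L$, $Z_2$ and $P$, projecting canonical curves to nodal plane quintics, and computing flat limits supported on a quartic and a double line. None of these steps appears below.

\medskip
\noindent\textbf{Strategy of the proof.}
The object $A$ and all $\sigma_-$-stable objects $E$ have two-term resolutions by $\OO(-5),\dots,\OO(-2)$, while $B$ needs one more term on the right. For degree reasons alone,
\[
\Ext^2(E,E)=\Ext^2(B,E)=\Ext^2(A,E)=0 .
\]
The first vanishing makes $\Mm$ smooth, so we do not have to describe it as a blow-up. The second says that $e\circ f=0$ always imposes four independent conditions on $f$. Hence the locus in Theorem \ref{mainint} is the image of a single $\PP^{13}$-bundle, special fibres included. The third lifts every solution $f$ to a deformation of $E_e$, and conjugating this deformation by $\mathrm{diag}(t,1)$ changes its limit to $F_f$. The birational statements are then read off from the $\PP^{13}$-bundle.

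The conjugation is an elementary modification in the sense of Langton \cite{Lan}. Such modifications were applied to Bridgeland walls by Arcara--Bertram \cite{AB} and, closest to our setting, by Xia \cite{Xia}. Vilches \cite[Section 4]{Vil} gives a general treatment when $\ext^1(A,B)$ is constant on its support, which is not the case here. From \cite{R1} we keep the numerical computation of tilt walls, the description of $B$ by duality, the map $\delta$ of Lemma \ref{surj}, and the tangent space count in Theorem \ref{intersection}. We prove all of these, and no result of \cite{R1,R2} is assumed.

\medskip
\noindent\textbf{Notation.}
\begin{center}
\begin{tabular}{rl}
$\MM_\sigma(v)$: & the moduli space of $\sigma$-semistable objects of class $v$\\
$\Ms$: & the locus of $\sigma_0$-stable objects\\
$\Mt$: & the closure of $\Ms$ in $\Mp$\\
$S$: & the smooth irreducible $11$-fold of triples $(L,Z_2\subset P)$, or of pairs $(A,B)$\\
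$S_2$: & the irreducible $7$-dimensional locus in $S$ where $Z_2\subset L$
\end{tabular}
\end{center}

\medskip
\noindent\textbf{Conventions.}
We work over $\CC$. As in \cite{R1}, $\Mp$ and its components are algebraic spaces with the reduced structure. A \emph{contraction} is a proper morphism with connected fibres which is birational onto its image and contracts some curve. It is \emph{small} if its exceptional locus has codimension at least two, and \emph{divisorial} if that locus is an irreducible divisor. Its \emph{relative Picard rank} is the rank of the Picard group of the source modulo the line bundles of degree zero on all contracted curves.

\section{Bridgeland stability on $\PP^3$ and complexes of line bundles}

This section lists the general results we use, and proves two elementary lemmas.

\subsection{Stability conditions on $\PP^3$}
Let $\alpha>0$ and $\beta\in\mathbb R$, and put $\ch^\beta=e^{-\beta c_1(\OO(1))}\ch$. Let $\Coh^\beta$ be the tilt of $\Coh(\PP^3)$ at slope $\beta$. \emph{Tilt stability} \cite{BMT} is defined on $\Coh^\beta$ by
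\[
\nu=\nu_{\alpha,\beta}=\frac{\ch_2^\beta-\frac{\alpha^2}{2}\ch_0}{\ch_1^\beta},
\]
with $\nu=+\infty$ if $\ch_1^\beta=0$. An object $E$ is stable (semistable) if $\nu(F)<\nu(E/F)$ (respectively $\le$) for all $0\neq F\subsetneq E$.

\begin{thm}[{\cite{BMT,Mac,BMS}; see \cite[Section 3]{Sch}}]\label{tilt}
Let $E\in\Coh^\beta$ have $\ch_1^\beta(E)>0$.
\begin{enumerate}
\item If $E$ is tilt-semistable, then its Chern character satisfies
\[
\Delta:=(\ch_1^\beta)^2-2\ch_0\ch_2^\beta\ge0,\qquad \alpha^2\Delta+4(\ch_2^\beta)^2-6\ch_1^\beta\ch_3^\beta\ge0.
\]
\item Stability is open and semistability is closed in $(\alpha,\beta)$, and walls are locally finite. Both properties are constant along every semicircular numerical wall for $\ch(E)$. An exact sequence of semistable objects which defines such a wall at one point does so at all of its points.
\item If $\ch_0(E)\ge0$ and $E$ is semistable for $\alpha\gg0$, then $E$ is a slope-semistable pure sheaf of dimension at least two. If $\ch_0(E)\ge 0$, $\beta\in\mathbb Z$ and $\ch_1^\beta(E)=1$, then for every $\alpha$ being semistable, being stable, and being such a sheaf are equivalent.
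\item The objects $\OO(k)$ for $k>\beta$, and $\OO(k)[1]$ for $k<\beta$, are stable.
\end{enumerate}
\end{thm}

Fix $s>0$. The tilt of $\Coh^\beta$ at $\nu=0$, with the central charge
\[
Z_{\alpha,\beta}=-\ch_3^\beta+(s+\tfrac16)\alpha^2\ch_1^\beta+i\bigl(\ch_2^\beta-\tfrac{\alpha^2}2\ch_0\bigr),
\]
is a Bridgeland stability condition $\sigma_{\alpha,\beta}$. It has the support property and depends continuously on $(\alpha,\beta)$ \cite{BMT,Mac,BMS}. By the definition of the tilt, its semistable objects of phase $0$ are the objects $X$ which fit into a triangle
\begin{equation}\label{phase0}
X^0\to X\to T[-1],
\end{equation}
where $X^0\in\Coh^\beta$ is zero or tilt-semistable with $\nu=0$, and $T$ is a sheaf of finite length.

\begin{thm}[{\cite{Lie}, \cite[Section 4]{PT}, \cite[Section 7]{AHH}}]\label{moduli}
For $\sigma=\sigma_{\alpha,\beta}$, stability and semistability are open in families of complexes. The stack of semistable objects of class $v$ and fixed phase has a proper good moduli space $\MM_\sigma(v)$, whose closed points are the S-equivalence classes. Over the stable locus the stack is a $\mathbb G_m$-gerbe. At a stable object $E$ the tangent space is $\Ext^1(E,E)$, and $\MM_\sigma(v)$ is smooth there if $\Ext^2(E,E)=0$.
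\end{thm}

The next lemma is the standard reduction to stability in the sense of King \cite{King}. Let $\sigma_*$ have central charge $Z_*$ with $Z_*(v)\in\mathbb R_{>0}$. Let $\cP$ be its category of semistable objects of phase $0$, which is abelian of finite length. For $\sigma$ near $\sigma_*$, put $\theta=\theta_\sigma=\Imm\bigl(Z_\sigma(-)/Z_\sigma(v)\bigr)$. We take semistable objects of class $v$ to have phase near $0$.

\begin{lem}\label{king}
Let $\sigma$ be close enough to $\sigma_*$. An object $X$ of class $v$ is $\sigma$-stable (semistable) if and only if $X\in\cP$ and $\theta(X')<0$ (respectively $\le0$) for all $0\ne X'\subsetneq X$ in $\cP$. The $\sigma$-stable factors of any $X\in\cP$ of class $v$ lie in $\cP$.
\end{lem}

\begin{proof}
By the support property, the $\sigma_*$-semistable objects with $|Z_*|\le2Z_*(v)$ have finitely many classes. Choose $0<\epsilon<1/3$ so that none has a non-zero phase in $(-\epsilon,\epsilon)$. Then every object with $\sigma_*$-phases in $(-\epsilon,\epsilon)$ and $\Real Z_*\le Z_*(v)$ lies in $\cP$. For $\sigma$ close to $\sigma_*$, this applies to the $\sigma$-semistable objects of class $v$, and to the $\sigma$-stable factors of any $X\in\cP$ of class $v$. So if such an $X$ is destabilized, it is destabilized within $\cP$. Conversely, exact sequences in $\cP$ are exact in the heart of objects with $\sigma$-phases in $(-\frac12,\frac12]$.
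\end{proof}

\subsection{Complexes of line bundles}
Call a bounded complex \emph{admissible} if its terms are finite sums of $\OO(-5)$, $\OO(-4)$, $\OO(-3)$, $\OO(-2)$ and vanish in degrees below $-1$. Call it \emph{short} if in addition it is concentrated in degrees $-1$ and $0$.

\begin{lem}\label{short}
If $X,Y$ are admissible, then $\Ext^i(X,Y)$ is the $i$-th cohomology of the complex of vector spaces $\Hom^\bullet(X,Y)$. If $Y$ is short, then $\Ext^i(X,Y)=0$ for $i\ge2$.
\end{lem}

\begin{proof}
There are no higher Ext-groups between the four line bundles, which gives the first claim. If $Y$ is short, then $\Hom^\bullet(X,Y)$ is zero in degrees at least two.
\end{proof}

\section{Walls and chambers}

In this section we construct $\WW$, list the stable objects on its two sides, and describe $\Mm$.

For $\beta<0$, the numerical tilt walls for $v$ are the nested semicircles
\[
\Sigma_c:\quad(\beta+c)^2+\alpha^2=c^2-12,\qquad c>\sqrt{12}.
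\]
On $\Sigma_c$ we have $\nu(v)=-c-\beta$. So for a two-dimensional sheaf $G$,
\begin{equation}\label{slope}
\nu(G)-\nu(v)=c+\ch_2(G)/\ch_1(G).
\end{equation}

\begin{lem}\label{walls}
Let $E$ be strictly tilt-semistable on $\Sigma_c$, with $\ch_{\le2}(E)=(1,0,-6)$ and $\frac72<c\le\frac{11}2$. Then $E$ is an extension, in some order, of tilt-semistable sheaves $F$ and $G$ as follows:
\begin{enumerate}
\item $c=4$, $F=\II_Y(-2)$ with $Y$ finite, and $G$ is pure with $\ch_{\le2}(G)=(0,2,-8)$; or
\item $c=\frac92$, $F=\II_Y(-1)$ with $Y$ one-dimensional of degree two, and $G=\II_{Y'/P}(-4)$; or
\item $c=\frac{11}2$, $F=\II_Y(-1)$ with $Y$ one-dimensional of degree one, and $G=\II_{Y'/P}(-5)$.
\end{enumerate}
Here $Y'$ is a finite subscheme of a plane $P$.
\end{lem}

\begin{proof}
The semicircle meets $\beta=-4$ at $\alpha^2=8c-28$, and $\ch^{-4}_{\le2}(E)=(1,4,2)$. Write $E$ as an extension of two semistable objects $F,G$ of the same slope, with $\ch^{-4}_{\le2}(F)=(r,x,y)$ and $r\ge1$. Then $x\in\{1,2,3\}$ and $y\in\frac x2+\mathbb Z$. Equality of slopes reads $(4r-x)\alpha^2=8y-4x$, so $y\ge\frac x2+1$. Thus $\Delta(F)\ge0$ gives $x^2\ge2ry\ge r(x+2)$. The solutions are $r=1$ and
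\[
(x,y)=(2,2),\ (3,\tfrac52),\ (3,\tfrac72),\ (3,\tfrac92),\qquad\text{with}\qquad c=4,\ \tfrac92,\ \tfrac{11}2,\ \tfrac{13}2 .
\]
For $c=\frac92$ or $\frac{11}2$, move along $\Sigma_c$ to $\beta=-2$. There $F$ and $G$ have $\ch_1^\beta=1$, and Theorem \ref{tilt}(iii) identifies them. For $c=4$, the same argument at $\beta=-3$ identifies $F$. In this case $G$ stays semistable on the ray $\beta=-4$, $\alpha\ge2$. Indeed, a wall on this ray would give a factor with $\ch_{\le2}^{-4}=(r,1,r\alpha^2/2)$ and $r\ne0$, and so with $\Delta<0$. Hence $G$ is a pure sheaf.
\end{proof}

\begin{prop}\label{types}
Let $E$ be tilt-semistable on $\Sigma_c$, where $\frac92<c<\frac{11}2$, with $\ch_{\le2}(E)=(1,0,-6)$ and $\ch_3(E)\ge15$. Then $\ch(E)=v$, and $E$ is one of the following sheaves:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item the ideal sheaf of a $(2,3)$-complete intersection;
\item the cokernel of $(h,g)\colon\OO(-5)\to\OO(-4)\oplus\II_{C_2}(-1)$, where $C_2$ is a plane conic, $h\ne0$ is linear, and $g\in H^0(\II_{C_2}(4))\setminus h\cdot H^0(\II_{C_2}(3))$.
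\end{enumerate}
In both cases $E$ has a resolution
\begin{equation}\label{res}
0\to\OO(-5)\oplus\OO(-4)\to\OO(-4)\oplus\OO(-3)\oplus\OO(-2)\to E\to0.
\end{equation}
\end{prop}

\begin{proof}
Move to $\beta=-4$ and decrease $\alpha$. The second inequality of Theorem \ref{tilt}(i) reads $\alpha^2\ge2\ch_3(E)-28\ge2$. So $E$ is destabilized at a wall, which is as in Lemma \ref{walls}(i) or (ii). Since $E$ is semistable just outside that wall, \eqref{slope} shows that $G$ is not a subobject. We therefore have a non-split sequence $0\to F\to E\to G\to0$.

In case (i), $\ch(G)=\ch(\OO_Q(-3))+(0,0,0,n)$, where $Q$ is any quadric and
\[
n=\ch_3(E)-15+\operatorname{length}(Y)\ge0 .
\]
Thus $\chi(G(3))\ge1$. Also $H^2(G(3))^*=\Hom(G,\OO(-7)[1])=0$, since these objects have slopes $0$ and $-\frac56$ at $(\alpha,\beta)=(2,-4)$. So there is a non-zero map $\OO(-3)\to G$. By purity its image is $\OO_Q(-3)$ for a surface $Q$ of degree one or two, and a plane would destabilize $G$. Hence $Q$ is a quadric and the cokernel has length $n$. Since $\Ext^1(\OO_x,\OO_Q)=0$ for all points $x$ and $G$ is pure, $n=0$.

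It follows that $\ch(E)=v$, that $F=\OO(-2)$, and that $E$ is the cokernel of a map $\OO(-5)\to\OO(-3)\oplus\OO(-2)$. A common factor of its two entries would give a subsheaf $\OO_P(-4)$ or $\OO_Q(-3)$ of $E$, which \eqref{slope} excludes. So $E$ is of type (I).

In case (ii), $\chi(\OO_Y)\ge1$, with equality only for a plane conic \cite{Har}. Since $\ch(\II_{C_2}(-1))+\ch(\OO_P(-4))=v$, the hypothesis on $\ch_3(E)$ forces $Y=C_2$ and $Y'=\emptyset$. As $H^1(\II_{C_2}(3))=0$, the map $\OO(-4)\to\OO_P(-4)$ lifts to $E$. This gives the presentation (II), where the condition on $g$ says that the sequence does not split.

To obtain \eqref{res}, add a trivial summand in type (I), and use the Koszul resolution of $\II_{C_2}$ in type (II).
\end{proof}

From now on $\sigma_*$ is the stability condition $\sigma_{\alpha,\beta}$ at the top of $\Sigma_{11/2}$. There $Z_*(v)\in\mathbb R_{>0}$, and we use $\cP$ and $\theta$ as in Lemma \ref{king}.

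\begin{lem}\label{factors}
An object $X\in\cP$ of class $v$ is either simple, or has four Jordan--H\"older factors, of the form $\II_L(-1)$, $\OO_P(-5)$, $\OO_x[-1]$, $\OO_y[-1]$.
\end{lem}

\begin{proof}
The objects $\OO_x[-1]$ are simple by \eqref{phase0}. So is every tilt-stable sheaf $F$ with $\nu(F)=0$ and homological dimension one (compare \cite[Lemma 2.3]{MP}). Indeed, $\Ext^1(\OO_x,F)=0$, so a non-zero subobject $X'$ has $(X')^0\ne0$. Tilt stability gives $(X')^0=F$, and hence $X'=F$. This applies to $\II_L(-1)$ and $\OO_P(-5)$, which are tilt-stable at $\beta=-2$ and therefore all along $\Sigma_{11/2}$.

Now write $X$ as in \eqref{phase0}, so that $\ch_3(X^0)=15+\operatorname{length}(T)$. If $X^0$ is tilt-stable, it remains so just inside $\Sigma_{11/2}$. By Proposition \ref{types}, $T=0$ and $X$ has homological dimension one, so $X$ is simple. Otherwise Lemma \ref{walls}(iii) applies to $X^0$. The sheaves $F$ and $G$ have finite colength in $\II_L(-1)$ and $\OO_P(-5)$, so all remaining factors of $X$ have the form $\OO_x[-1]$. There are two of them, since $\ch_3(\II_L(-1))+\ch_3(\OO_P(-5))=17$.
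\end{proof}

Put $a=\theta(\II_L(-1))$ and $p=\theta(\OO_x[-1])$. The functions
\[
\Imm Z_{\alpha,\beta}(v)=\tfrac12(\beta^2-\alpha^2)-6,\qquad \Imm Z_{\alpha,\beta}(\II_L(-1))=\Imm Z_{\alpha,\beta}(v)+\beta+\tfrac{11}2
\]
vanish at $\sigma_*$ and have independent differentials, and $Z_{\alpha,\beta}(\OO_x[-1])=1$. Hence $(a,p)$ are local coordinates on the $(\alpha,\beta)$-plane, centred at $\sigma_*$. The points with $p=0$ and $a>0$ are the tops of the $\Sigma_c$ with $c<\frac{11}2$. In a small coordinate square we set
\[
\sigma_0\in\WW=\{a=0,\ p>0\},\qquad \sigma_-\in\{0<a<p\},\qquad \sigma_+\in\{-p<a<0\}.
\]

\begin{prop}\label{crossing}
For objects of class $v$ the following hold.
\begin{enumerate}
\item The strictly $\sigma_0$-semistable objects are the extensions, in either order, of objects $A$ and $B$ as in \eqref{AB}. Their stable factors are $A$ and $B$.
\item The $\sigma_-$-semistable objects are the $\sigma_0$-stable objects and the $E_e$ with $e\ne0$. The $\sigma_+$-semistable objects are the $\sigma_0$-stable objects and the $F_f$ with $f\ne0$. In both cases they are all stable.
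\item Every $\sigma_-$-stable object is of type \textup{(I)} or \textup{(II)}.
\end{enumerate}
\end{prop}

\begin{proof}
We first characterize $B$. Suppose that $B\in\cP$ has as factors $\OO_P(-5)$ and two shifted points, and that $\Hom(\OO_x[-1],B)=0$ for all $x$. Moving along $\Sigma_{11/2}$ to $\beta=-2$ shows that $B^0=\II_{Y'/P}(-5)$. This contains $\OO_{Y'}[-1]$ in $\cP$, so $Y'=\emptyset$. The derived dual of \eqref{phase0} on $\PP^3$ is then a triangle
\[
B^\vee[1]\to\OO_P(6)\to T',\qquad \operatorname{length}(T')=2.
\]
The vanishing of $\Hom(\OO_x[-1],B)=\Hom(B^\vee,\OO_x[-2])$ for all $x$ means that the second map is surjective. So $B^\vee[1]=\II_{Z_2/P}(6)$, and by Grothendieck duality $B$ is as in \eqref{AB}. Reversing the argument shows that every $B$ in \eqref{AB} has these properties.

We now apply Lemma \ref{king}. Simple objects of $\cP$ of class $v$ are stable throughout the square, so let $X$ have the four factors of Lemma \ref{factors}. If $X'\subset X$ has $i$ factors $\II_L(-1)$, $j$ factors $\OO_P(-5)$ and $n$ shifted points, then
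\begin{equation}\label{theta}
\theta(X')=(i-j)a+(n-2j)p,\qquad i,j\in\{0,1\},\quad n\in\{0,1,2\}.
\end{equation}
If $n\ne2j$, this has a constant non-zero sign on $|a|<p$. A non-zero proper subobject with $n=2j$ has either the class of $A$ and $\theta=a$, or the class of $B$ and $\theta=-a$.

So if $X$ is semistable for one of $\sigma_0,\sigma_\pm$ but is not $\sigma_0$-stable, then it is $\sigma_0$-semistable, with two stable factors of these two classes. The first is some $A$. The second has no subobject $\OO_x[-1]$, because $p>0$, so it is some $B$. Conversely, every non-zero proper subobject of $B$ has $j=1$ and $n<2$, so every extension of $A$ and $B$ is $\sigma_0$-semistable. Such an extension has subobjects of both classes only if it splits. This proves (i) and (ii).

Let $X$ be $\sigma_-$-stable. By \eqref{theta} it has no subobject with $(i,j)=(1,0)$, so it is semistable at the points with $p=0$ and $a>0$. Write $X$ as in \eqref{phase0} at such a point. Proposition \ref{types}, applied to $X^0$, gives $T=0$ and proves (iii).
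\end{proof}

By Theorem \ref{moduli} we obtain proper morphisms from $\Mm$ and $\Mp$ to $\Mz$. Both are isomorphisms over the open set $\Ms$, and the points of $\Mz\setminus\Ms$ are the pairs $(A,B)\in S$. The first morphism is $\phi$, and $\psi$ is the restriction of the second to $\Mt$.

\begin{prop}\label{smooth}
The space $\Mm$ is a smooth irreducible projective variety of dimension $24$.
\end{prop}

\begin{proof}
It is non-empty because extensions $E_e$ exist, by the direct computation in Lemma \ref{ext}(ii) below. The maps in \eqref{res} which define a $\sigma_-$-stable complex form an open subset of a vector space. This subset surjects onto $\Mm$, which is therefore irreducible. By Lemma \ref{short}, $\Mm$ is smooth of dimension $1-\chi(E,E)=24$.

The maximal minors of \eqref{res} give the canonical map $E\to\det E\cong\OO$, which is defined in families. It is the inclusion in type (I), and is $(-g,h)$ in type (II). It embeds $H^0(E(3))\cong\CC^5$ and $H^0(E(4))\cong\CC^{14}$ into the spaces of cubics and quartics. In type (II) the images are
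\[
h\cdot H^0(\II_{C_2}(2))\qquad\text{and}\qquad h\cdot H^0(\II_{C_2}(3))\oplus\CC g.
\]
The two images determine $E$. In type (I) the cubics have no common factor and cut out the curve. In type (II) they determine $h$ and $C_2$, and the quartics then determine the extension class up to a scalar. So the proper space $\Mm$ has an injective, hence finite, morphism to a product of two Grassmannians. Thus it is projective.
\end{proof}

\section{The exceptional locus}

In this section we find the two components of $\Mp$ and their intersection.

\subsection{Ext groups}
Let $L=\{x_1=x_2=0\}$, $P=\{h=0\}$ and $Z_2=\{h=l=q=0\}$, with $l$ linear and $q$ quadratic. Koszul resolutions represent $A$ by a short complex and $B$ by an admissible complex in degrees $-1,0,1$:
\begin{align*}
A&=\bigl[\OO(-3)\xrightarrow{(x_1,x_2)}\OO(-2)^{2}\bigr],\\
B&=\bigl[\OO(-5)\oplus\OO(-4)\longrightarrow\OO(-4)\oplus\OO(-3)^{2}\xrightarrow{(q,l,h)}\OO(-2)\bigr].
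\end{align*}
The second is obtained from $B=[\OO_P(-4)\oplus\OO_P(-3)\to\OO_P(-2)]$ by resolving $\OO_P$. Locally on $S$ these complexes vary algebraically, so the computations below hold in families.

\begin{lem}\label{ext}
For every $(A,B)\in S$:
\begin{enumerate}
\item $\ext^1(A,A)=4$, $\ext^1(B,A)=18$, $\ext^1(B,B)=7$ and $\ext^2(B,B)=4$;
\item $\Ext^1(A,B)$ is the space of linear forms vanishing on both $L$ and $Z_2$. Each class is represented by a unique cocycle, which is determined by its component $\OO(-2)^2\to\OO(-2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Counting dimensions in the Hom-complexes gives
\[
\chi(A,A)=5-8,\qquad\chi(B,A)=-8+50-60,\qquad\chi(B,B)=-1+20-51+30 .
\]
The objects $A$ and $B$ are distinct and $\sigma_0$-stable of the same phase, which determines the Ext-groups in degrees at most zero. Lemma \ref{short} now gives the first two numbers. It also gives $\Ext^{i}(B,B)=0$ for $i\ge3$, so $\ext^2(B,B)=\ext^1(B,B)-3$. With $I=\II_{Z_2/P}$, duality and adjunction for $\iota_P$ give
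\[
0\to\Ext^1_P(I,I)=\CC^4\to\Ext^1(B,B)\to\Hom_P(I,I(1))=\CC^3\to\Ext^2_P(I,I)=0.
\]

(ii) The complex $\Hom^\bullet(A,B)$ is concentrated in degrees $1$ and $2$, where it is
\[
\Hom(\OO(-3),\OO(-3)^2)\oplus\Hom(\OO(-2)^2,\OO(-2))\longrightarrow H^0(\OO(1)).
\]
The two summands map isomorphically onto $\langle l,h\rangle$ and $\langle x_1,x_2\rangle$.
\end{proof}

By (ii), the triples $(A,B,[e])$ with $[e]\in\PP\Ext^1(A,B)$ are parametrized by
\[
U=\{(L,Z_2\subset P,H)\ :\ H\text{ is a plane containing $L$ and $Z_2$}\}.
\]
Choosing $H$, $L$, $Z_2$, $P$ in this order shows that $U$ is an irreducible projective variety of dimension $3+2+4+1=10$. The map $U\to S$ is a $\PP^1$-bundle over $S_2$, and is injective elsewhere.

\begin{cor}\label{components}
The space $\Mp$ has exactly two irreducible components. One is $\Mt$, which is birational to $\Mm$. The other is $\MM'=\{F_f\}$, which is the bijective image of a $\PP^{17}$-bundle over $S$.
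\end{cor}

\begin{proof}
A non-split extension of two distinct stable objects of the same phase determines its factors, and its class up to a scalar. So the universal extensions give injective morphisms from $U$ to $\Mm$, and from the bundle with fibres $\PP\Ext^1(B,A)$ to $\Mp$. By Proposition \ref{crossing}, their images are the complements of $\Ms$. Hence $\Ms$ is dense in $\Mm$, and $\Mp=\Mt\cup\MM'$. Both pieces are closed and irreducible. Neither contains the other, since $\MM'$ misses $\Ms$ and has dimension $28>24$.
\end{proof}

\subsection{The intersection in $\Mp$}

\subsubsection{Surjectivity}

\begin{lem}\label{surj}
The map $\delta\colon\Ext^1(B,A)\to\Hom\bigl(\Ext^1(A,B),\Ext^2(B,B)\bigr)$ given by $\delta(f)(e)=e\circ f$ is surjective.
\end{lem}

\begin{proof}
Put $N=\Ext^1(A,B)$ and form the universal extension $B\otimes N^*\to E\to A$. It is an admissible complex whose last term is $\OO(-2)\otimes N^*$, in degree $1$. By Lemma \ref{ext}(ii), the constant matrix $\OO(-2)^2\to\OO(-2)\otimes N^*$ in its last differential is surjective. Cancelling the last term makes $E$ short, so $\Ext^2(B,E)=0$. This group contains the cokernel of $\delta$, by the long exact sequence for $\Hom(B,-)$.
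\end{proof}

In particular, for each $e\ne0$ the solutions of $e\circ f=0$ form a space of dimension $18-4=14$. Therefore
\[
\widehat\RR=\{(A,B,[e],[f])\ :\ e\circ f=0\}
\]
is a $\PP^{13}$-bundle over $U$. Let $\RR\subset\MM'$ be its image under the map that forgets $[e]$. This map is injective away from $S_2$, so $\RR$ is closed and irreducible of dimension $23$.

\subsubsection{Limits of stable objects}
Let $\Gamma\subset\Mm\times\Mt$ be the closure of the diagonal copy of $\Ms$.

\begin{lem}\label{limit}
If $e,f$ are non-zero and $e\circ f=0$, then $(E_e,F_f)\in\Gamma$. In particular, $F_f\in\Mt$.
\end{lem}

\begin{proof}
Put $E=E_e$. By \eqref{res} and Lemma \ref{short}, $\Ext^2(A,E)=\Ext^2(E,E)=0$. The exact sequences
\begin{gather*}
\Ext^1(B,E)\to\Ext^1(B,A)\xrightarrow{e\circ}\Ext^2(B,B),\\
\Ext^1(E,E)\to\Ext^1(B,E)\to\Ext^2(A,E)=0
\end{gather*}
show that $f$ is the image of some $\xi\in\Ext^1(E,E)$.

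Represent $E$ by the graded bundle $B\oplus A$ with differential $d_0=\left(\begin{smallmatrix}d_B&e\\0&d_A\end{smallmatrix}\right)$, and represent $\xi$ by a cocycle $d_1$. The lower left block of $d_1$ represents $f$. We can extend $d_0+td_1$ to a differential $d_t=\sum t^nd_n$ over $\CC[[t]]$. Indeed, at step $n$ we must solve
\[
d_0d_n+d_nd_0=-\sum_{0<i<n}d_id_{n-i}.
\]
The right side is a $2$-cocycle, and it is a coboundary because $\Ext^2(E,E)=0$. Now write $d_t$ in blocks and define $d_t'$ by
\[
d_t=\begin{pmatrix}b_t&e_t\\ tf_t&a_t\end{pmatrix},\qquad
d_t'=\begin{pmatrix}t&0\\0&1\end{pmatrix}d_t\begin{pmatrix}t&0\\0&1\end{pmatrix}^{-1}
=\begin{pmatrix}b_t&te_t\\ f_t&a_t\end{pmatrix}.
\]
These are two complexes over $\CC[[t]]$ which are isomorphic over $\CC((t))$. Their closed fibres are $E_e$ and $F_f$. By openness of stability they define a morphism $\operatorname{Spec}\CC[[t]]\to\Mm\times\Mp$. The common generic fibre lies in the open locus of objects that are stable for both $\sigma_-$ and $\sigma_+$. That locus is $\Ms$, so the closed point maps to $\Gamma$.
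\end{proof}

We can now prove Theorem \ref{mainint}.

\begin{thm}\label{intersection}
We have $\Mt\cap\MM'=\RR$. This is an irreducible divisor in $\Mt$, whose image in $S$ has dimension $10$. Its non-empty fibres over $S\setminus S_2$ are linear spaces $\PP^{13}\subset\PP\Ext^1(B,A)$. Its fibres over $S_2$ are cones with vertex $\PP(\ker\delta)=\PP^9$ over $\PP^1\times\PP^3$.
\end{thm}

\begin{proof}
Lemma \ref{limit} gives $\RR\subset\Mt$. Conversely, let $F=F_f\notin\RR$, so that $\delta(f)$ is injective. The exact sequences
\begin{gather*}
0\to\Hom(A,A)\to\Ext^1(B,A)\to\Ext^1(F,A)\to\Ext^1(A,A),\\
\Ext^1(B,B)\to\Ext^1(F,B)\to\Ext^1(A,B)\xrightarrow{\delta(f)}\Ext^2(B,B)
\end{gather*}
give
\[
\ext^1(F,F)\le\ext^1(F,A)+\ext^1(F,B)\le(17+4)+7=\dim\MM'.
\]
So $\Mp$ is smooth at $F$, and $F$ lies on no second component.

The image of $\RR$ in $S$ is that of $U$. The fibre over $(A,B)$ consists of the $[f]$ for which $\delta(f)$ is not injective. Here $\delta(f)$ is a map $\CC\to\CC^4$, or a map $\CC^2\to\CC^4$ over $S_2$. The description of the fibres follows from Lemma \ref{surj}.
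\end{proof}

\section{Birational geometry of the wall-crossing}

It remains to deduce the birational statements from the bundle $\widehat\RR\to U$. Over a point $(A,B)\in S_2$, any $[f]$ in the vertex $\PP(\ker\delta)$ satisfies $e\circ f=0$ for \emph{all} $e$. It therefore gives a curve
\[
C_f=\PP\Ext^1(A,B)\times\{[f]\}\subset\widehat\RR,
\]
which maps to a point of $\Mt$ and to a curve in $\Mm$. This curve accounts both for the Picard rank of $\psi$ and for the failure of $\QQ$-factoriality.

\begin{thm}\label{final}
The wall-crossing at $\WW$ has all the properties stated in Theorem \ref{main}. Furthermore, the normalization of $\Mt$ is not $\QQ$-factorial.
\end{thm}

\begin{proof}
The first two properties are Proposition \ref{smooth} and Corollary \ref{components}.

\smallskip
\emph{The map $\phi$.} It is an isomorphism away from the $10$-dimensional image of $U$. Its fibres are points, except for the images of the fibres of the $\PP^1$-bundle $U|_{S_2}\to S_2$. Thus $\phi$ is a small contraction. The contracted curves are numerically equivalent because $S_2$ is connected, and they are not numerically trivial because $\Mm$ is projective. So the relative Picard rank is one.

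\smallskip
\emph{The map $\psi$.} It is an isomorphism away from $\RR$. By Theorem \ref{intersection}, its fibres in $\RR$ are connected and of positive dimension. Thus $\psi$ is a divisorial contraction.

For a line bundle $\mathcal L$ on $\Mt$, let $d(\mathcal L)$ be the degree of its pull-back on a line in a fibre of $\widehat\RR\to U$. This does not depend on the fibre, as $U$ is connected. Suppose that $d(\mathcal L)=0$. A non-empty fibre of $\widehat\RR\to S$ is either $\PP^{13}$ or a $\PP^{13}$-bundle over $\PP^1$. In the first case $\mathcal L$ is trivial on it. In the second case $\mathcal L$ is pulled back from $\PP^1$ and has degree zero on the section $C_f$, so it is again trivial. Every curve contracted by $\psi$ is the image of a curve in one of these fibres. Hence the relative Picard rank is at most one.

Objects $F$ of class $v$ have $\chi(F(2))=\chi(F(1))=1$. So scalars act trivially on $\det R\Gamma(F(2))\otimes\det R\Gamma(F(1))^{-1}$, and these lines form a line bundle on $\Mp$. The universal extension over $\PP\Ext^1(B,A)$ has factors $A\boxtimes\OO(1)$ and $B\boxtimes\OO$. This line bundle therefore has $d=\chi(A(2))-\chi(A(1))=2$, and the rank is exactly one.

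\smallskip
\emph{Failure of $\QQ$-factoriality.} Consider the projection $\pi\colon\Gamma\to\Mt$. The two coordinates of a point of $\Gamma$ have the same image in $\Mz$. So $\pi$ is an isomorphism over $\Ms$, and is injective outside the part of $\Gamma$ lying over $S_2$. That part has dimension at most $7+1+14=22$, so $\pi$ contracts no divisor. By Lemma \ref{limit}, it does contract a curve, namely the image $C\subset\Gamma$ of $C_f$.

We conclude by van der Waerden's purity argument (compare \cite[Corollary 2.63]{KM}). Let $D\subset\Gamma$ be the preimage of a general hyperplane section of $\Mm$. Then $D$ meets $C$, but contains neither $C$ nor any component of $\Gamma\setminus\Ms$. Suppose that the Weil divisor $\pi(D)$ is the support of an effective Cartier divisor. Then $\pi^{-1}(\pi(D))$ has pure dimension $23$, and it agrees with $D$ over $\Ms$. None of its components lies in $\Gamma\setminus\Ms$: such a component would map into $\pi(D\setminus\Ms)$, which has dimension at most $22$, and would thus be contracted. Hence $\pi^{-1}(\pi(D))=D$. But $\pi(C)$ is a point of $\pi(D)$, so $C\subset D$, a contradiction.

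Thus $\Mt$ is not $\QQ$-factorial. Normalization is finite and does not change the smooth open set $\Ms$. So the same argument applies to the normalizations of $\Gamma$ and $\Mt$, with a curve lying over $C$.
\end{proof}

\end{document}
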